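\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[thm]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\inner[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Rdd}{\mathbb{R}^{2d}}
\newcommand{\HS}{\mathcal{HS}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title[Time-frequency shifts near a subspace]{Sharp volume bounds for time-frequency shifts near a finite-dimensional subspace}
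\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set of points in phase space at which the time-frequency shift of a fixed window lies within distance $\eps$ of an $m$-dimensional subspace of $L^2(\Rd)$. For the Gaussian window we determine, for all $d$ and $m$, the optimal power of $\eps$ in the bound for the volume of this set. This answers a question of Guan, Okoudjou and Ren. The exponent is the value of a lattice point problem for simplices, and is of order $m^{-1/d}$. We also find the optimal exponent for translates of Hilbert-Schmidt operators. For arbitrary windows we obtain at least half of the Gaussian exponent, in place of the known value $2d/m^2$, and for $d=1$ we prove that every window satisfies the sharp bound with exponent $2/m$. Lower bounds for the eigenvalues of localization operators follow.
\end{abstract}
\maketitle

\section{Introduction}
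The building blocks of time-frequency analysis are the \textit{time-frequency shifts}
\begin{equation*}
 \pi(z)f(t)=e^{2\pi i\omega\cdot t}f(t-x), \qquad z=(x,\omega)\in\Rdd,
\end{equation*}
of a window $f\in L^2(\Rd)$, which we normalize by $\|f\|_{L^2}=1$. Heil, Ramanathan and Topiwala \cite{HRT} conjectured that finitely many distinct shifts of a window are always linearly independent. Equivalently, a subspace $V\subset L^2(\Rd)$ of dimension $m$ should contain at most $m$ of them. The conjecture was recently disproved by Faulhuber, Petersen, van Velthoven and Voigtlaender \cite{FPVV}, and one is led to ask how much of the family $\{\pi(z)f\}_{z\in\Rdd}$ can lie in, or close to, such a subspace.

This question was taken up by Guan, Okoudjou and Ren \cite{GOR}. They showed that for $m\geq 2$ the subspace contains at most $m^2-1$ shifts, and they introduced the \textit{effective exceptional set}
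\begin{equation*}
 \E_\eps(f,V)=\{z\in\Rdd:\dist(\pi(z)f,V)\leq\eps\}.
\end{equation*}
Their main quantitative results \cite[Thms. B and C]{GOR} give, for small $\eps$ and uniformly in $V$,
\begin{equation}\label{eq:known}
 |\E_\eps(f,V)|\lesssim\eps^{2d/m^2}\qquad\text{and}\qquad |\E_\eps(\varphi_0,V)|\lesssim\eps^{2d/m},
\end{equation}
where $f$ is any window and $\varphi_0$ is the Gaussian. For $d=1$ the second bound is sharp and, as they point out, also follows from a majorization theorem of De Palma \cite{DePalma}. They leave open the optimal exponent for the Gaussian when $d\geq2$. The goal of this paper is to determine it, and to find the correct order of magnitude for arbitrary windows.

The answer is expressed by the numbers
\begin{equation}\label{eq:gamma}
 \gamma(n,M)=\min\Big\{\sum_{i=1}^n w_i \;:\; w\in(0,\infty)^n,\ \#\{\nu\in\N_0^n:\nu\cdot w<1\}\leq M\Big\},
\end{equation}
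which behave like $n\,(n!\,M)^{-1/n}$ for large $M$. In Theorem \ref{thm:gaussian} we prove that for all $d$ and $m$
\begin{equation*}
 \sup_{\dim V\leq m}|\E_\eps(\varphi_0,V)|=\eps^{2\gamma(d,m)+o(1)}\quad\text{ as }\eps\to0 .
\end{equation*}
The exponent is attained by spans of Hermite functions, and it is strictly larger than $2d/m$ whenever $d,m\geq2$. Example \ref{ex:log} shows that the term $o(1)$ cannot in general be replaced by a constant factor.

The bounds \eqref{eq:known} are proved by covering $\E_\eps(f,V)$ with balls. When $d\geq 2$ such a covering only sees the longest direction of the set, and we therefore estimate the volume directly. In Section \ref{sec:holomorphic} we treat sets on which a holomorphic map is close to a subspace. Their volume is governed by the log canonical threshold of an ideal of bounded colength. We estimate this threshold by passing to a monomial ideal, following de Fernex, Ein and Musta\c{t}\u{a} \cite{DFEM}, and uniformity in the subspace comes from the semicontinuity theorem of Demailly and Koll\'ar \cite{DK}. We then transfer the uniform estimate from $\C^n$ to $\R^n$ by means of the Yomdin-Gromov lemma \cite{Yomdin,Gromov}.

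The shifts of a general window have no holomorphic structure, and in Section \ref{sec:operators} we pass to operators. The translates $\pi(z)S\pi(z)^*$ of an operator $S$, familiar from Werner's quantum harmonic analysis \cite{Werner}, become modulations of a single function under the Fourier-Wigner transform. This reduction from operators to functions has been used for Riesz sequences of operators by Feichtinger \cite{Feichtinger} and Skrettingland \cite{Skrettingland}, and it is applied to the projections onto $\pi(z)f$ in \cite{GOR}. We show in Theorem \ref{thm:operators} that the optimal exponent for translates of operators near an $M$-dimensional space is $\gamma(2d,M)$. For windows, Theorem \ref{thm:windows} gives the following.
\begin{quote}
 Every window satisfies $|\E_\eps(f,V)|\lesssim\eps^\kappa$, uniformly over $\dim V\leq m$, for all $\kappa<\max\{\gamma(d,m),\gamma(2d,m^2)\}$.
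\end{quote}
The worst exponent over all windows is thus of order $m^{-1/d}$, and it is at least half of the Gaussian one.

In dimension one we close the remaining gap. Using a geometric estimate for planar algebraic sets, we prove in Theorem \ref{thm:line} that
\begin{equation*}
 |\E_\eps(f,V)|\lesssim\eps^{2/m}\quad\text{ for every window } f\in L^2(\R).
\end{equation*}
So the bound that was known for the Gaussian holds for all windows on the line, including those with linearly dependent shifts. Finally, Section \ref{sec:localization} turns these results into lower bounds for the eigenvalues of localization operators on arbitrary sets of small measure.

We mention two limitations. For $d\geq2$ we do not decide whether the Gaussian has the smallest exponent among all windows; this is only shown up to the factor two above. Moreover, our constants are allowed to depend on $f$, whereas in \cite{GOR} they depend on $f$ only through the size of its ambiguity function near the origin.

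\section{Conventions}
We write $|E|$ for the Lebesgue measure of a subset of $\R^n$ or $\C^n$, and $B(z,\rho)$ for a closed Euclidean ball. Multi-indices are denoted by $\nu\in\N_0^n$. Subspaces are complex linear subspaces, and $P_W^\perp$ is the orthogonal projection onto the orthogonal complement of $W$, so that $\dist(u,W)=\|P_W^\perp u\|$. We often use that
\begin{equation}\label{eq:contract}
 \dist(Qu,QW)\leq\|Q\|\,\dist(u,W)\quad\text{ and }\quad \dim QW\leq\dim W
\end{equation}
for a bounded linear map $Q$. The letter $C$ and the symbol $\lesssim$ refer to constants that may depend on the dimensions, the exponents and the fixed window, operator or map. They never depend on $\eps$ or on the subspace.

\section{Shifts of functions and operators}
\subsection{The Gaussian and the Hermite functions}
Let $\varphi_0(t)=2^{d/4}e^{-\pi|t|^2}$, and let $\{h_\nu\}_{\nu\in\N_0^d}$ be the orthonormal basis of Hermite functions with $h_0=\varphi_0$. If we identify $z=(x,\omega)$ with $\zeta=x+i\omega\in\C^d$, the Bargmann transform \cite[Sec. 3.4]{Grochenig} gives
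\begin{equation}\label{eq:bargmann}
 \pi(z)\varphi_0=e^{\pi ix\cdot\omega}e^{-\pi|\zeta|^2/2}\,\Psi(\zeta),\qquad \Psi(\zeta)=\sum_{\nu}\Big(\frac{\pi^{|\nu|}}{\nu!}\Big)^{1/2}\zeta^\nu h_\nu .
\end{equation}
The map $\Psi:\C^d\to L^2(\Rd)$ is entire.

\subsection{Translation of operators}
Let $\HS$ be the Hilbert space of Hilbert-Schmidt operators on $L^2(\Rd)$, and let $f\otimes g$ be the operator $u\mapsto\inner{u}{g}f$. The \textit{translate} of $S\in\HS$ by $z\in \Rdd$ is $\alpha_z(S)=\pi(z)S\pi(z)^*$. In particular $\alpha_z(f\otimes f)=\pi(z)f\otimes\pi(z)f$. The \textit{Fourier-Wigner transform}
\begin{equation*}
 \F_W(S)(z)=e^{-\pi ix\cdot\omega}\,\tr(\pi(-z)S)
\end{equation*}
extends from the trace class to a unitary map $\HS\to L^2(\Rdd)$. If $M_yg(t)=e^{2\pi iy\cdot t}g(t)$ denotes modulation, then
\begin{equation}\label{eq:modulation}
 \F_W(\alpha_z(S))=M_{(\omega,-x)}\F_W(S)\quad\text{ for }z=(x,\omega).
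\end{equation}
See \cite{Werner} or \cite[Sec. 5]{Skrettingland} for these facts.

\subsection{Exceptional sets and their exponents}
Let $U(z)$ stand either for $\pi(z)$ acting on $L^2(\Rd)$ or for $\alpha_z$ acting on $\HS$. For a unit vector $\xi$ and a subspace $V$ of the Hilbert space in question we put
\begin{equation*}
 \E_\eps(\xi,V)=\{z\in\Rdd:\dist(U(z)\xi,V)\leq\eps\},\qquad v_m(\xi,\eps)=\sup_{\dim V\leq m}|\E_\eps(\xi,V)| .
\end{equation*}
The \textit{optimal exponent} $\kappa(\xi,m)$ is the supremum of all $\kappa\geq0$ such that $v_m(\xi,\eps)\lesssim\eps^\kappa$ for small $\eps$. Since $U(z)U(z')$ is a unimodular multiple of $U(z+z')$, we have
\begin{equation}\label{eq:covariance}
 \E_\eps(\xi,V)-z_0=\E_\eps(\xi,U(z_0)^*V).
\end{equation}
This makes the problem local.

\begin{lem}\label{lem:local}
Let $\rho>0$. For $\eps<(2m+2)^{-1/2}$,
\begin{equation*}
 v_m(\xi,\eps)\lesssim\sup_{\dim V\leq m}|\E_\eps(\xi,V)\cap B(0,\rho)| .
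\end{equation*}
\end{lem}
\begin{proof}
The function $\inner{U(z)\xi}{\xi}$ vanishes at infinity. For $\pi$ this is a standard property of the short-time Fourier transform, and for $\alpha$ it follows from \eqref{eq:modulation} and the Riemann-Lebesgue lemma. Choose $R$ so that its modulus is at most $1/(2m)$ for $|z|\geq R$.

Suppose that $z_0,\dots,z_m\in\E_\eps(\xi,V)$ have mutual distances at least $R$. Then the Gram matrix of the vectors $U(z_j)\xi$ is bounded below by $1/2$. On the other hand, there is a unit vector $c\in\C^{m+1}$ such that $u=\sum_jc_jU(z_j)\xi$ is orthogonal to $V$, and then $\|u\|^2=\|P_V^\perp u\|^2\leq(m+1)\eps^2<1/2$. This is a contradiction, so $\E_\eps(\xi,V)$ is covered by $m$ balls of radius $R$. These are covered by a bounded number of balls of radius $\rho$, and we apply \eqref{eq:covariance} to each of them.
\end{proof}

\subsection{A lattice point problem}
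We call $w\in(0,\infty)^n$ \textit{$M$-admissible} if at most $M$ multi-indices satisfy $\nu\cdot w<1$. Looking at the multiples of a unit vector, we see that then $w_i\geq1/M$ for all $i$. Admissibility is a closed condition and $(1,\dots,1)$ is admissible. Hence the minimum in \eqref{eq:gamma} exists and is at most $n$.

\begin{lem}\label{lem:gamma}
\begin{enumerate}[(i)]
 \item $\gamma(1,M)=1/M$, and $\gamma(n,M)>n/M$ if $n,M\geq2$.
 \item If $k$ is the largest integer with $\binom{k+n-1}{n}\leq M$, then
 \begin{equation*}
  n\,(n!\,M)^{-1/n}\leq\gamma(n,M)\leq n/k .
 \end{equation*}
 In particular $\gamma(n,M)\sim n\,(n!\,M)^{-1/n}$ as $M\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
The vector $(1/M,\dots,1/M)$ is admissible if $n=1$. For $n,M\geq2$ it is not, since it gives at least $1+n(M-1)>M$ multi-indices. This proves $(i)$. The simplex $\{t\geq0:t\cdot w<1\}$ is covered by the cubes $\nu+[0,1)^n$ with $\nu\cdot w<1$. Hence $(n!\prod_iw_i)^{-1}\leq M$ for admissible $w$, and the inequality of arithmetic and geometric means gives the lower bound in $(ii)$. For the upper bound take $w=(1/k,\dots,1/k)$.
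\end{proof}

All our lower bounds for volumes come from the next observation.

\begin{lem}\label{lem:box}
Let $\Theta$ be a map into a Hilbert space which is either smooth on $\R^n$ or holomorphic on $\C^n$. Let $w$ be $M$-admissible and let $V$ be the span of the vectors $\partial^\nu\Theta(0)$ with $\nu\cdot w<1$. There is $a>0$ such that, for $0<\eps\leq1$,
\begin{equation*}
 \dist(\Theta(y),V)\leq\eps\quad\text{ whenever }|y_i|\leq a\eps^{w_i}\text{ for all }i .
\end{equation*}
\end{lem}
\begin{proof}
Let $a\leq1$ and expand $\Theta$ up to degree $M-1$ at the origin. The terms with $\nu\cdot w<1$ belong to $V$, and the others have $|y^\nu|\leq a\eps$. The remainder is $O(|y|^M)=O(a\eps)$ because $w_i\geq1/M$. It remains to take $a$ small.
\end{proof}

\section{Holomorphic maps near a subspace}\label{sec:holomorphic}
We say that a holomorphic map $\Phi$ from an open subset of $\C^n$ to $\C^N$ is \textit{$M$-regular} at $\zeta$ if the vectors $\partial^\nu\Phi(\zeta)$, $|\nu|\leq M$, are linearly independent. This is an open condition on $\zeta$. In this section we fix a map $\Phi$ that is $M$-regular at $0$, and a radius $0<\rho\leq1/4$ such that $\Phi$ is holomorphic and $M$-regular near $B(0,3\rho)\subset\C^n$.

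\subsection{The complex case}
We need the following consequence of the semicontinuity theorem of Demailly and Koll\'ar. It is \cite[Thm. 0.2 (2)]{DK} for the plurisubharmonic functions $\log|G_j|$, which converge to $\log|G|$ in $L^1_{loc}$.

\begin{thm}[Demailly-Koll\'ar]\label{thm:dk}
Let $G_j\to G$ be a locally uniformly convergent sequence of vector-valued holomorphic maps on a domain in $\C^n$, and let $K$ be a compact subset. If $0<\kappa<\kappa'$ and $|G|^{-2\kappa'}$ is integrable near every point of $K$, then $\limsup_j\int_K|G_j|^{-2\kappa}<\infty$.
\end{thm}

We first consider a single subspace. The argument follows \cite{DFEM}, and its last step amounts to Howald's formula \cite{Howald} for monomial ideals.

\begin{lem}\label{lem:threshold}
Let $W\subset\C^N$ with $\dim W\leq M$, and let $0<\kappa<\gamma(n,M)$. Then $|P_W^\perp\Phi|^{-2\kappa}$ is integrable near every point at which $\Phi$ is $M$-regular.
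\end{lem}
\begin{proof}
We may assume that the point is $0$. Let $\mathcal O$ be the ring of holomorphic germs at $0$, let $\fm$ be its maximal ideal, and let $\fa$ be the ideal generated by the components of $G=P_W^\perp\Phi$.

By regularity, every polynomial of degree at most $M$ is the Taylor polynomial of $\ell\circ\Phi$ for some linear functional $\ell$. The functionals that vanish on $W$ therefore give a space $A$ of codimension at most $M$ among these polynomials, and for them $\ell\circ\Phi=\ell\circ G\in\fa$. It follows that $\dim\mathcal O/(\fa+\fm^{M+1})\leq M$. Two consecutive ideals in the chain $\fa+\fm^j$, $0\leq j\leq M+1$, must then coincide, and Nakayama's lemma gives $\fm^M\subset\fa$. In particular $A\subset\fa$.

Give the monomial $\zeta^\nu$ the weight $u\cdot\nu$, where $u_i=(M+1)^{i-1}$. Monomials of degree at most $M$ have distinct weights. By Gaussian elimination, exactly $\dim A$ of them occur as the term of lowest weight in an element of $A$. Let $I$ consist of their exponents together with all $\nu$ with $|\nu|=M$. Then $I$ contains all but at most $M$ of the multi-indices with $|\nu|\leq M$, and for each $\nu\in I$ there is a polynomial
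\begin{equation*}
 g_\nu=\zeta^\nu+(\text{terms of higher weight})\in\fa .
\end{equation*}
As $t\to0^+$, the maps
\begin{equation*}
 G_t(\zeta)=\big(t^{-u\cdot\nu}g_\nu(t^{u_1}\zeta_1,\dots,t^{u_n}\zeta_n)\big)_{\nu\in I}
\end{equation*}
converge locally uniformly to $G_0(\zeta)=(\zeta^\nu)_{\nu\in I}$.

We claim that $|G_0|^{-2\kappa'}$ is locally integrable for $0<\kappa'<\gamma(n,M)$. By the minimax theorem,
\begin{equation*}
 \mu:=\min_{\beta\in\mathrm{conv}(I)}\max_i\beta_i=\max_{p}\min_{\nu\in I}p\cdot\nu ,
\end{equation*}
where $p$ runs over the probability vectors in $\R^n$. If $\mu>0$, take an optimal $p$ and put $w=p/\mu$. Then $w\cdot\nu\geq1$ on $I$, so $w_i\geq1/M$ for all $i$. A multi-index with $w\cdot\nu<1$ lies outside $I$, and it has $|\nu|<M$, since otherwise it would dominate an element of $I$. Hence $w$ is $M$-admissible and $\gamma(n,M)\leq1/\mu$. In all cases there is thus $\beta\in\mathrm{conv}(I)$ with $\beta_i\leq1/\gamma(n,M)$ for every $i$. The weighted inequality of arithmetic and geometric means gives $|G_0(\zeta)|\geq\prod_i|\zeta_i|^{\beta_i}$, and the claim follows because $\kappa'\beta_i<1$.

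By Theorem \ref{thm:dk}, $|G_t|^{-2\kappa}$ is integrable on the unit ball for some $t>0$. After a change of variables this shows that $(\sum_\nu|g_\nu|^2)^{-\kappa}$ is integrable near $0$. Since $g_\nu\in\fa$, each $|g_\nu|$ is bounded by a multiple of $|G|$ near $0$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:complex}
Let $0<\kappa<\gamma(n,M)$. For all $W\subset\C^N$ with $\dim W\leq M$ and all $\eps>0$,
\begin{equation*}
 |\{\zeta\in\C^n:|\zeta|\leq2\rho,\ \dist(\Phi(\zeta),W)\leq\eps\}|\lesssim\eps^{2\kappa}.
\end{equation*}
\end{prop}
\begin{proof}
By Chebyshev's inequality it suffices to bound $\int_{B(0,2\rho)}|P_W^\perp\Phi|^{-2\kappa}$ independently of $W$. Suppose that these integrals tend to infinity along a sequence $W_j$. By compactness of the Grassmannians we may assume that $P_{W_j}^\perp\to P_W^\perp$ with $\dim W\leq M$. Lemma \ref{lem:threshold}, applied with an exponent between $\kappa$ and $\gamma(n,M)$, and Theorem \ref{thm:dk} now give a contradiction.
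\end{proof}

\subsection{The real case}
For a single real ideal it is known that the real integrability threshold is at least the complex one \cite{Saito}. We need a comparison that is uniform in $W$, and we derive it from the following result \cite{Yomdin,Gromov}; see \cite{Burguet} for a complete proof.

\begin{thm}[Yomdin-Gromov]\label{thm:yg}
Let $X\subset[-1,1]^n$ be defined by at most $D$ polynomial inequalities of degree at most $D$, and let $k\geq1$. Then $X$ is the union of the images of at most $C(n,k,D)$ maps $\psi:(0,1)^j\to X$, $0\leq j\leq n$, of class $C^k$, whose partial derivatives of order at most $k$ are bounded by $1$.
\end{thm}

\begin{prop}\label{prop:real}
Let $0<\kappa<\gamma(n,M)$. For all $W\subset\C^N$ with $\dim W\leq M$ and all $\eps>0$,
\begin{equation*}
 |\{y\in\R^n:|y|\leq\rho,\ \dist(\Phi(y),W)\leq\eps\}|\lesssim\eps^{\kappa}.
\end{equation*}
\end{prop}
\begin{proof}
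Call the set $X$ and put $G=P_W^\perp\Phi$. It is enough to show that $|X|\lesssim\eps^{\kappa-2n\theta}$ for each $\theta>0$, since we may first increase $\kappa$ slightly. We may also assume that $\eps$ is small. Put $\delta=1/\lceil\eps^{-\theta}\rceil$ and fix an integer $k$ with $\theta(k-1)\geq n$, so that $\delta^{k-1}\leq\eps^n\leq\min\{\eps,\eps^\kappa\}$.

Cover $X$ by $O(\delta^{-n})$ cubes of side $\delta$ that meet $X$, and let $q$ be one of them. Let $B_q$ be the complex ball of radius $C_0\delta$ about the center of $q$, where $C_0=C_0(n,k)$ is large. For small $\eps$ we have $B_q\subset B(0,2\rho)$. If $T$ is the Taylor polynomial of $G$ of degree $k-1$ at the center of $q$, then
\begin{equation}\label{eq:taylor}
 |G-T|\lesssim\delta^k\leq\eps\quad\text{ and }\quad|DT|\lesssim1\quad\text{ on }B_q .
\end{equation}
Hence $X\cap q$ is contained in $X_q=\{y\in q:|T(y)|^2\leq C\eps^2\}$. By Theorem \ref{thm:yg}, $X_q$ is covered up to a null set by a bounded number of maps $\psi:(0,1)^n\to X_q$ with derivatives up to order $k$ bounded by $1$.

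Fix such a map and divide $(0,1)^n$ into $\delta^{-n}$ cubes of side $\delta$. Let $q'$ be one of these, let $\Delta\subset\C^n$ be the polydisc of radius $\delta$ with the same center, and let $p$ be the Taylor polynomial of $\psi$ of degree $k-1$ at this center. The coefficients of $p$ are bounded, so $p(\Delta)\subset B_q$ by the choice of $C_0$. With $J=\det Dp$ we have
\begin{equation}\label{eq:taylor2}
 |\psi-p|\lesssim\delta^k\quad\text{ and }\quad|\det D\psi-J|\lesssim\delta^{k-1}\quad\text{ on }q' .
\end{equation}
From \eqref{eq:taylor} and \eqref{eq:taylor2} we get $|T\circ p|\lesssim\eps$ on $q'$. On polynomials of bounded degree, the supremum norms over $q'$ and over $\Delta$ are equivalent, with constants independent of $\delta$ by scaling. So $|T\circ p|\lesssim\eps$ on $\Delta$, and by \eqref{eq:taylor} also $|G|\lesssim\eps$ on $p(\Delta)$. Proposition \ref{prop:complex} gives
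\begin{equation*}
 |p(\Delta)|\lesssim\eps^{2\kappa}.
\end{equation*}

By B\'ezout's theorem, a point of $\C^n$ has at most $k^n$ preimages under $p$ at which $J\neq0$. Using the equivalence of norms for the polynomial $J$ and then the area formula, we find that
\begin{equation*}
 \Big(\int_{q'}|J|\Big)^2\leq\delta^{2n}\sup_\Delta|J|^2\lesssim\int_\Delta|J|^2\leq k^n|p(\Delta)|\lesssim\eps^{2\kappa}.
\end{equation*}
Together with \eqref{eq:taylor2} this gives $|\psi(q')|\leq\int_{q'}|\det D\psi|\lesssim\eps^\kappa$. There are $O(\delta^{-2n})$ triples $(q,\psi,q')$, so $|X|\lesssim\eps^{\kappa-2n\theta}$.
\end{proof}

\section{The Gaussian window}
We can now answer the question from \cite{GOR}.

\begin{thm}\label{thm:gaussian}
Let $d,m\geq1$ and $0<\kappa<\gamma(d,m)$. For small $\eps$,
\begin{equation*}
 \eps^{2\gamma(d,m)}\lesssim v_m(\varphi_0,\eps)\lesssim\eps^{2\kappa}.
\end{equation*}
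In particular $\kappa(\varphi_0,m)=2\gamma(d,m)$. The lower bound holds for the fixed subspace $V=\mathrm{span}\{h_\nu:\nu\cdot w<1\}$, where $w$ is any minimizer in \eqref{eq:gamma}.
\end{thm}
\begin{proof}
By \eqref{eq:bargmann},
\begin{equation}\label{eq:distances}
 \dist(\pi(z)\varphi_0,V)=e^{-\pi|\zeta|^2/2}\,\dist(\Psi(\zeta),V)
\end{equation}
for every subspace $V$, and $\partial^\nu\Psi(0)$ is a non-zero multiple of $h_\nu$. For the subspace in the statement, Lemma \ref{lem:box} shows that $\E_\eps(\varphi_0,V)$ contains the polydisc with radii $a\eps^{w_i}$. Its volume is $(\pi a^2)^d\eps^{2\gamma(d,m)}$.

For the upper bound let $Q$ be the orthogonal projection onto the span of the $h_\nu$ with $|\nu|\leq m$. The map $\Phi=Q\Psi$ is $m$-regular at $0$; let $\rho$ be as in Section \ref{sec:holomorphic}. If $\dim V\leq m$ and $z\in\E_\eps(\varphi_0,V)\cap B(0,\rho)$, then $\dist(\Phi(\zeta),QV)\lesssim\eps$ by \eqref{eq:distances} and \eqref{eq:contract}. The result follows from Proposition \ref{prop:complex} and Lemma \ref{lem:local}.
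\end{proof}

Lemma \ref{lem:gamma} now allows us to compare with \eqref{eq:known}.

\begin{cor}\label{cor:gaussian}
If $d,m\geq2$, then $\kappa(\varphi_0,m)>2d/m$. For fixed $d$,
\begin{equation*}
 \kappa(\varphi_0,m)\sim2d\,(d!\,m)^{-1/d}\quad\text{ as }m\to\infty .
\end{equation*}
\end{cor}

\begin{exmp}
Let $d=2$. Going through the possible sets $\{\nu:\nu\cdot w<1\}$ gives the following values.
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 m&2&3&4&5&6\\ \hline
 \text{minimizer } w&(\frac12,1)&(\frac12,\frac12)&(\frac12,\frac12)&(\frac13,\frac12)&(\frac13,\frac13)\\
 \kappa(\varphi_0,m)&3&2&2&5/3&4/3\\
 2d/m&2&4/3&1&4/5&2/3
\end{array}
\end{equation*}
\end{exmp}

\begin{exmp}\label{ex:log}
The upper bound in Theorem \ref{thm:gaussian} can fail for $\kappa=\gamma(d,m)$. We have $\gamma(2,4)=1$: the vector $(\frac12,\frac12)$ is $4$-admissible, while $w_1\leq w_2$ and $w_1+w_2<1$ imply that $\nu\cdot w<1$ for the five indices $(0,0)$, $(1,0)$, $(2,0)$, $(0,1)$, $(1,1)$. Let $V$ be the span of the Hermite functions with the first four of these indices. By \eqref{eq:bargmann},
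\begin{equation*}
 \dist(\pi(z)\varphi_0,V)\lesssim|\zeta_1|^3+|\zeta_1\zeta_2|+|\zeta_2|^2\quad\text{ for }|\zeta|\leq1 .
\end{equation*}
So $\E_{C\eps}(\varphi_0,V)$ contains the set where $\eps^{1/2}\leq|\zeta_1|\leq\eps^{1/3}$ and $|\zeta_2|\leq\eps/|\zeta_1|$. This set has volume $\frac{\pi^2}{3}\eps^2\log(1/\eps)$.
\end{exmp}

\section{Translates of operators and arbitrary windows}\label{sec:operators}
The results of this section rest on an estimate for the modulations of a function.

\begin{lem}\label{lem:modulations}
Let $0\neq g\in L^2(\R^n)$ and $M\geq1$. There is $\rho>0$ such that for $0<\kappa<\gamma(n,M)$, all $W\subset L^2(\R^n)$ with $\dim W\leq M$ and all $\eps>0$,
\begin{equation*}
 |\{y\in\R^n:|y|\leq\rho,\ \dist(M_yg,W)\leq\eps\}|\lesssim\eps^\kappa .
\end{equation*}
\end{lem}
\begin{proof}
Choose a ball $K$ on which $g$ does not vanish almost everywhere, and define a bounded operator of finite rank by
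\begin{equation*}
 Qu=\Big(\int_Ku(t)\overline{g(t)}\,t^{\nu'}\,dt\Big)_{|\nu'|\leq M}.
\end{equation*}
The map $\Phi(y)=QM_yg$ extends to an entire map on $\C^n$, and the entries of $\partial^\nu\Phi(0)$ are $(2\pi i)^{|\nu|}\int_Kt^{\nu+\nu'}|g(t)|^2dt$. The integrals form the Gram matrix of the monomials in $L^2(K,|g|^2dt)$. It is invertible, as a non-zero polynomial cannot vanish on a set of positive measure. Thus $\Phi$ is $M$-regular at $0$, and we apply \eqref{eq:contract} and Proposition \ref{prop:real}.
\end{proof}

\begin{thm}\label{thm:operators}
Let $S\in\HS$ with $\|S\|_{\HS}=1$. Then $\kappa(S,M)\geq\gamma(2d,M)$ for all $M\geq1$. Equality holds if $\F_W(S)$ is a Schwartz function.
\end{thm}
\begin{proof}
Put $g=\F_W(S)$. Since $\F_W$ is unitary, \eqref{eq:modulation} gives
\begin{equation*}
 \dist(\alpha_z(S),V)=\dist(M_{(\omega,-x)}g,\F_W(V))
\end{equation*}
for every subspace $V\subset\HS$. The inequality follows from Lemma \ref{lem:modulations} with $n=2d$ and Lemma \ref{lem:local}. If $g$ is a Schwartz function, then $z\mapsto\alpha_z(S)$ is a smooth map into $\HS$, and Lemma \ref{lem:box} gives $v_M(S,\eps)\gtrsim\eps^{\gamma(2d,M)}$.
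\end{proof}

\begin{thm}\label{thm:windows}
Let $f\in L^2(\Rd)$ with $\|f\|_{L^2}=1$. For all $m\geq1$,
\begin{equation*}
 \kappa(f,m)\geq\max\{\gamma(d,m),\gamma(2d,m^2)\}.
\end{equation*}
\end{thm}
\begin{proof}
Let $\dim V\leq m$. As in \cite{GOR}, we consider the space $\widetilde V\subset\HS$ spanned by the operators $v\otimes v'$ with $v,v'\in V$. It has dimension at most $m^2$. If $u=\pi(z)f$ with $z\in\E_\eps(f,V)$ and $v$ is the projection of $u$ onto $V$, then
\begin{equation*}
 \|u\otimes u-v\otimes v\|_{\HS}\leq\|(u-v)\otimes u\|_{\HS}+\|v\otimes(u-v)\|_{\HS}\leq2\eps .
\end{equation*}
Hence $\E_\eps(f,V)\subset\E_{2\eps}(f\otimes f,\widetilde V)$, and Theorem \ref{thm:operators} gives $\kappa(f,m)\geq\gamma(2d,m^2)$.

For the other bound, fix $x\in\Rd$ and note that
\begin{equation*}
 \dist(\pi(x,\omega)f,V)=\dist(M_\omega f,\pi(x,0)^*V).
\end{equation*}
By Lemma \ref{lem:modulations} with $n=d$, the set of $\omega$ with $|\omega|\leq\rho$ and $(x,\omega)\in\E_\eps(f,V)$ has measure $\lesssim\eps^\kappa$ for $0<\kappa<\gamma(d,m)$, uniformly in $x$. We integrate over $|x|\leq\rho$ and use Lemma \ref{lem:local}.
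\end{proof}

Combining this with Theorem \ref{thm:gaussian} and Lemma \ref{lem:gamma}, we obtain the order of the worst exponent.

\begin{cor}
Let $\kappa_*(d,m)$ be the infimum of $\kappa(f,m)$ over all normalized windows. Then $\gamma(d,m)\leq\kappa_*(d,m)\leq2\gamma(d,m)$, and $\kappa_*(d,m)>2d/m^2$ for $m\geq2$. As $m\to\infty$,
\begin{equation*}
 \frac{2d}{((2d)!)^{1/(2d)}}\leq m^{1/d}\kappa_*(d,m)\leq\frac{2d+o(1)}{(d!)^{1/d}} .
\end{equation*}
\end{cor}

\begin{rem}
The two constants in the last display differ by the factor $\binom{2d}{d}^{1/(2d)}<2$. For large $m$, the bound that comes from operators is therefore the better of the two in Theorem \ref{thm:windows}.
\end{rem}

The exponent can also be computed exactly for Schwartz windows that satisfy no differential equation of low degree with polynomial coefficients. It is then of order $m^{-1/(2d)}$.

\begin{prop}
Let $f$ be a normalized Schwartz function. Then $\kappa(f,m)\leq\gamma(2d,m)$. Equality holds if the functions $t^{\nu'}\partial^\nu f$ with $|\nu|+|\nu'|\leq m$ are linearly independent.
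\end{prop}
\begin{proof}
The map $z\mapsto\pi(z)f$ is smooth, so the inequality follows from Lemma \ref{lem:box}. Its partial derivatives at $0$ are $(2\pi it)^{\nu'}(-\partial)^\nu f$. If those of order at most $m$ are independent, they remain so under the projection $Q$ onto a sufficiently large finite set of Hermite functions. The coordinates
\begin{equation*}
 \inner{\pi(x,\omega)f}{h_\nu}=\int_{\Rd}f(t)e^{2\pi i\omega\cdot(t+x)}h_\nu(t+x)\,dt
\end{equation*}
of $\Phi(z)=Q\pi(z)f$ extend to entire functions on $\C^{2d}$, and $\Phi$ is $m$-regular at $0$. Now use \eqref{eq:contract}, Proposition \ref{prop:real} and Lemma \ref{lem:local}.
\end{proof}

\section{Windows on the real line}
Let $d=1$. We will show that $\E_\eps(f,V)$ is contained in a bounded number of algebraic regions in which every line segment has length $\lesssim\eps^{1/m}$. Such regions may be thin and curved, and may have much larger diameter. Their area can still be estimated by sweeping them with tangent segments, an idea known from Mamikon's theorem \cite{Mamikon}.

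\begin{lem}\label{lem:sweep}
Let $p$ be a real polynomial on $\R^2$ of degree at most $D$, and let $\eta$ be a regular value of $p$ such that $X=\{p\leq\eta\}$ is compact. If every line segment contained in $X$ has length at most $L$, then
\begin{equation*}
 |X|\leq\tfrac{3\pi}{2}D(D-1)L^2 .
\end{equation*}
\end{lem}
\begin{proof}
The set $\Gamma=\{p=\eta\}$ is a finite union of disjoint smooth closed curves. Let $\tau$ be their total absolute curvature, and write $e_\theta=(\cos\theta,\sin\theta)$. By the area formula, $\tau$ is the integral over $\theta\in[0,\pi)$ of the number of points of $\Gamma$ with tangent parallel to $e_\theta$. By Sard's theorem, for almost every $\theta$ the curvature is non-zero at all these points. They are then non-degenerate solutions of the system $p=\eta$, $e_\theta\cdot\nabla p=0$, and B\'ezout's theorem gives $\tau\leq\pi D(D-1)$. Each component of $\Gamma$ contributes at least $2\pi$, so there are at most $\tau/(2\pi)$ components. Choose one base point on each.

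Let $z$ be a point with $p(z)<\eta$, and let $r(\theta)$ be the least $r>0$ with $z+re_\theta\in\Gamma$. By assumption $r(\theta)\leq L$. We consider two cases.
\begin{itemize}
 \item Some ray is tangent to $\Gamma$ at $z+r(\theta)e_\theta$. Then $z=c(s)+tc'(s)$ with $|t|\leq L$, where $c$ parametrizes $\Gamma$ by arc length. The Jacobian of $(s,t)\mapsto c(s)+tc'(s)$ has modulus $|t|\,|c''(s)|$, so these points form a set of area at most $\tau L^2$.
 \item Every ray is transversal to $\Gamma$ at $z+r(\theta)e_\theta$. Then $r$ is smooth by the implicit function theorem. Thus $\theta\mapsto z+r(\theta)e_\theta$ is an embedded closed curve in $\Gamma$, and so it is a whole component. Hence $z$ lies within distance $L$ of a base point, and these points form a set of area at most $\pi L^2\cdot\tau/(2\pi)$.
\end{itemize}
Since $\Gamma$ is a null set, $|X|\leq\frac32\tau L^2$.
\end{proof}

To replace the shifts of $f$ by a polynomial map we use the covering statement in \cite[Thm. B]{GOR}. For a normalized window $f$ and $m\geq2$ it provides $\eps_0>0$ such that, whenever $\dim V\leq m$ and $0<\eps\leq\eps_0$, the set $\E_\eps(f,V)$ is covered by at most $m^2$ balls of radius $(\eps/\eps_0)^{1/m^2}$.

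\begin{thm}\label{thm:line}
Let $f\in L^2(\R)$ with $\|f\|_{L^2}=1$, and let $m\geq1$. For small $\eps$,
\begin{equation*}
 v_m(f,\eps)\lesssim\eps^{2/m}.
\end{equation*}
The bound is sharp for $f=\varphi_0$, so $\kappa_*(1,m)=2/m$.
\end{thm}
\begin{proof}
Sharpness is contained in Theorem \ref{thm:gaussian}. For the upper bound we use the symmetric shifts $\tilde\pi(z)=e^{-\pi ix\omega}\pi(z)$, for which $s\mapsto\tilde\pi(se)$ is a one-parameter group for each unit vector $e\in\R^2$. Let $Q$ be the projection onto the first $N$ Hermite functions. The map $F(z)=Q\tilde\pi(z)f$ is smooth, since the Hermite functions are Schwartz functions.

We first show that $N$ can be chosen so that the directional derivatives $\partial_e^jF(0)$, $0\leq j\leq m$, are linearly independent for every $e$. For fixed $N$ this is an open condition on $e$, and it persists when $N$ increases. By compactness it therefore suffices to treat one direction $e$. If no $N$ works, there are constants $c_j$, not all zero, with
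\begin{equation*}
 \sum_{j=0}^mc_j\frac{d^j}{ds^j}\inner{\tilde\pi(se)f}{h}\Big|_{s=0}=0
\end{equation*}
for all Hermite functions $h$, and hence for all Schwartz functions $h$. Replacing $h$ by $\tilde\pi(-s_0e)h$, we see that $u(s)=\inner{\tilde\pi(se)f}{h}$ solves $\sum_jc_ju^{(j)}=0$ on $\R$. So $u$ is an exponential polynomial that tends to zero at both ends of the line, which forces $u=0$. Then $\inner{f}{h}=0$ for all $h$, a contradiction.

Put $k=(m+1)^2$, and let $T$ be the Taylor polynomial of $F$ of degree $k$ at $0$. By continuity there are $\rho,b>0$ such that
\begin{equation*}
 \Big\|\sum_{j=0}^mc_j\partial_e^jT(z)\Big\|\geq b|c|\quad\text{ for }|z|\leq\rho,\ |e|=1,\ c\in\C^{m+1}.
\end{equation*}
Let $\dim V\leq m$ and $W=QV$. Given $z$ and $e$, we can choose a unit vector $c$ for which the sum is orthogonal to $W$. Hence
\begin{equation}\label{eq:jet}
 \max_{0\leq j\leq m}\|P_W^\perp\partial_e^jT(z)\|\geq\frac{b}{\sqrt{m+1}}\quad\text{ for }|z|\leq\rho,\ |e|=1 .
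\end{equation}

By the covering statement, applied with $m+1$ in place of $m$, and by \eqref{eq:covariance}, it is enough to estimate the area of $Y=\E_\eps(f,V)\cap B(0,r_\eps)$, where $r_\eps=(\eps/\eps_0)^{1/k}$. On $B(0,r_\eps)$ we have $\|F-T\|\lesssim r_\eps^k\lesssim\eps$. So by \eqref{eq:contract} the real polynomial
\begin{equation*}
 p(z)=\|P_W^\perp T(z)\|^2+\eps^2|z|^2/r_\eps^2 ,
\end{equation*}
of degree at most $2k$, satisfies $p\leq C_1\eps^2$ on $Y$. Choose a regular value $\eta\in[C_1\eps^2,2C_1\eps^2]$ of $p$. The set $X=\{p\leq\eta\}$ contains $Y$ and is compact. It lies in $B(0,\sqrt{2C_1}\,r_\eps)$, and hence in $B(0,\rho)$ when $\eps$ is small.

Suppose that $X$ contains the segment from $z$ to $z+Le$. The polynomial $s\mapsto P_W^\perp T(z+sLe)$ has degree at most $k$ and norm at most $\sqrt\eta$ on $[0,1]$. Its coefficients are therefore $O(\eps)$, that is,
\begin{equation*}
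 L^j\|P_W^\perp\partial_e^jT(z)\|\lesssim\eps\quad\text{ for }0\leq j\leq k .
\end{equation*}
By \eqref{eq:jet}, $L^j\lesssim\eps$ for some $j\leq m$. For small $\eps$ this excludes $j=0$ and gives $L\lesssim\eps^{1/m}$. Lemma \ref{lem:sweep} now yields $|Y|\leq|X|\lesssim\eps^{2/m}$.
\end{proof}

\section{Localization operators}\label{sec:localization}
For a normalized window $f$ and a set $\Omega\subset\Rdd$ of finite measure, the \textit{localization operator} \cite{Daubechies}
\begin{equation*}
 A_\Omega^f=\int_\Omega\alpha_z(f\otimes f)\,dz
\end{equation*}
is positive and has trace $|\Omega|$. Let $\lambda_1\geq\lambda_2\geq\dots$ be its eigenvalues. Our volume bounds limit how much of the trace can be carried by the first $m$ of them, whatever the shape of $\Omega$.

\begin{prop}
Let $0<|\Omega|\leq1$. The following bounds hold with constants independent of $\Omega$.
\begin{enumerate}[(i)]
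 \item If $0<\kappa<\kappa(f,m)$, then $\sum_{j>m}\lambda_j\gtrsim|\Omega|^{1+2/\kappa}$.
 \item If $d=1$, then $\sum_{j>m}\lambda_j\gtrsim|\Omega|^{m+1}$ for every window.
 \item If $f=\varphi_0$, then the infimum of $\sum_{j>m}\lambda_j$ over all $\Omega$ with $|\Omega|=s$ equals $s^{1+1/\gamma(d,m)+o(1)}$ as $s\to0$.
\end{enumerate}
\end{prop}
\begin{proof}
By Ky Fan's principle,
\begin{equation}\label{eq:kyfan}
 \sum_{j>m}\lambda_j=\min_{\dim V\leq m}\tr(P_V^\perp A_\Omega^f)=\min_{\dim V\leq m}\int_\Omega\dist(\pi(z)f,V)^2\,dz .
\end{equation}
Suppose that $v_m(f,\eps)\leq C\eps^\kappa$ for $\eps\leq\eps_1$, where we may assume that $C\eps_1^\kappa\geq1$. Choose $\eps$ with $C\eps^\kappa=|\Omega|/2$. Then the integrand in \eqref{eq:kyfan} exceeds $\eps^2$ on at least half of $\Omega$, and $(i)$ follows. Part $(ii)$ follows in the same way from Theorem \ref{thm:line}. The lower bound in $(iii)$ is $(i)$ combined with Theorem \ref{thm:gaussian}. For the upper bound, let $V$ be the subspace and $\Omega$ the polydisc from the proof of that theorem. Then $|\Omega|=(\pi a^2)^d\eps^{2\gamma(d,m)}$, and the integral in \eqref{eq:kyfan} is at most $\eps^2|\Omega|$.
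\end{proof}

\end{document}
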